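\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\title{On approximate coverings and weighted stars\\ in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backhausz and Szegedy proved that a large random $d$-regular graph does not cover a fixed $d$-regular weighted graph, not even approximately. We give a short, elementary proof. The probability of a coloring is bounded by a product of weights of colored stars, and the stars that obey the covering rule have total weight at most $11/12$. Graph limits and entropy inequalities are not needed. If the target graph has vertex set $S$, the proof shows that every map fails to be a covering at more than a $1/(24\ln(24|S|))$ fraction of the vertices. The original bound is exponentially small in $d$.
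\end{abstract}

\section{Introduction}

Covering maps give a common language for several kinds of exact structure in regular graphs. A bipartition, a perfect dominating set and, more generally, an equitable partition are all coverings of small weighted graphs. Random regular graphs are expected to be far from having any such structure. Classical instances are the theorem of Bollob\'as \cite{bollind} on the independence ratio and that of Molloy and Reed \cite{molloyreed} on the dominating ratio.

The general statement is the covering theorem of Backhausz and Szegedy \cite[Theorem 6]{BS}, and the purpose of this note is to prove it by a direct count. Throughout, $d\geq 3$ is fixed and $\mathbb G_n$ is a uniform random simple $d$-regular graph on $[n]=\{1,\dots,n\}$, where $dn$ is even. The following notions are taken from \cite{BS}.

\begin{definition}
Let $S$ be a finite set of colors, and let $M$ be an $S\times S$ matrix of nonnegative integers with all row sums equal to $d$. A coloring $g:V(G)\to S$ of a finite $d$-regular graph $G$ is a \emph{covering at $v$} if $v$ has exactly $M(g(v),q)$ neighbors of color $q$ for every $q\in S$. The \emph{covering error ratio} $c(G,M)$ is the minimum, over all $g$, of the fraction of vertices at which $g$ is not a covering.
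\end{definition}

If $M(s,s)=d$ for some $s$, then a constant coloring is a covering everywhere. We show that in every other case
\[
c(\mathbb G_n,M)>\frac{1}{24\ln(24|S|)}
\]
with probability tending to $1$ (Theorem \ref{main}). This contains the theorem of \cite{BS}, including its explicit constant, which is at most $|S|^{-2d}/(4\ln|S|)$ (Corollary \ref{original}).

The idea is to record at each vertex its own color and the colors of its neighbors. Once the numbers of edges between the color classes are fixed, the probability of such a record is, up to a polynomial factor, a product of one weight for each vertex. The sum over all records then factorizes, and the theorem becomes an inequality about a single star. For suitable weights this inequality follows from H\"older's inequality and a bound on one multinomial probability.

\medskip

The proof in \cite{BS} takes a longer route. Local-global limits, compactness and concentration give a correspondence between random regular graphs and typical processes on the tree. A first moment count gives the star--edge entropy inequality for these processes. Pinsker's inequality then shows that $d$ of the vertices of a star have almost independent colors, which contradicts a separately proved lower bound on the frequency of each color. Of these steps we keep only the first moment count (the first half of Lemma \ref{count}). The entropy method is developed further in \cite{BBS,eigen}, and a version of the count for finite graphs appears in \cite[Section 2.3]{HHW}.

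Some exact coverings have been excluded by direct enumeration, for symmetric matrices with positive entries. Brito, Dumitriu, Ganguly, Hoffman and Tran \cite[Proposition 1]{BDGHT} treat two colors, and Karmakar and Podder \cite[Theorem 2.1]{KP} treat more colors. The quantity bounded in our Lemma \ref{multi} already occurs, for two colors, in the computation of \cite{BDGHT}. We also borrow two standard devices. Moving a factor from one end of an edge to the other is a diagonal gauge transformation in the sense of \cite{CC,valiant}, and the errors are handled by Chernoff's exponential weighting. The contribution of this note is the choice of weights (\ref{weight}) and the uniform estimate in Proposition \ref{star}.

\medskip

Section \ref{stars} contains the inequality for a single star. In Section \ref{graphs} we apply it to random regular graphs, recover the original form of the theorem and give two examples. The results of \cite{BS} on Glauber dynamics are independent of the covering theorem and are not considered here.

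\section{Weights on colored stars}\label{stars}

In this section we assume that $M(s,s)<d$ for all $s\in S$. A \emph{star} is a tuple $\sigma=(s;q_1,\dots,q_d)\in S^{d+1}$, and $s$ is its \emph{center}. The star is \emph{good} if each color $q$ occurs exactly $M(s,q)$ times among $q_1,\dots,q_d$. Otherwise it is \emph{bad}.

\begin{definition}
Let $\pi$ be a probability distribution on $S$, and let $P$ be a stochastic $S\times S$ matrix. The \emph{weight} of a star is
\begin{equation}\label{weight}
w(s;q_1,\dots,q_d)=\pi(s)\prod_{i=1}^d b_s(q_i),\qquad\text{where}\quad
b_s(q)=P(s,q)^{\frac12}\,\pi(q)^{\frac12-\frac1d}.
\end{equation}
\end{definition}

To estimate these weights we need an elementary fact about multinomial probabilities.

\begin{lemma}\label{multi}
Let $k\geq2$, and let $m_1,\dots,m_k$ be positive integers with sum $d\geq3$. Then every probability vector $(x_1,\dots,x_k)$ satisfies
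\[
\frac{d!}{m_1!\cdots m_k!}\,x_1^{m_1}\cdots x_k^{m_k}\leq\frac{8}{9k}.
\]
\end{lemma}

\begin{proof}
For any vector $m$ of positive integers, let $\beta(m)$ be the maximum over $x$ of the multinomial probability of $m$. By the weighted AM--GM inequality it is attained when $x$ is proportional to $m$. Suppose that $m_j\geq2$, and lower $m_j$ by one to get $m'$. This multiplies the multinomial coefficient by $m_j/d$ and divides the monomial by $x_j$. At $x=m/d$ the two changes cancel, so $\beta(m)\leq\beta(m')$. Repeating this step, we get $\beta(m)\leq\beta(2,1)=4/9$ if $k=2$, and
$\beta(m)\leq\beta(1,\dots,1)=k!/k^k\leq 2/k^2\leq 2/(3k)$ if $k\geq3$.
\end{proof}

\begin{proposition}\label{star}
For every $\pi$ and $P$, the total weight of all stars is at most $|S|$, and the total weight of the good stars is at most $11/12$.
\end{proposition}

\begin{proof}
Since $\pi$ and $P(s,\cdot)$ have sum $1$, H\"older's inequality with exponents $2$, $2d/(d-2)$ and $d$ gives
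\begin{equation}\label{holder}
\Big(\sum_{q\in K}b_s(q)\Big)^d\leq|K|\qquad\text{for all } s\in S,\ K\subseteq S.
\end{equation}
The case $K=S$ proves the first claim.

Let $z_s$ be the sum of $\prod_i b_s(q_i)$ over the good stars with center $s$. We have to bound $\sum_s\pi(s)z_s$. Fix $s$, and put $K=\{q:M(s,q)>0\}$ and $B=\sum_{q\in K}b_s(q)$.

If $|K|\geq2$, then $z_s\leq 8/9$. This is clear when $B=0$. Otherwise (\ref{holder}) and Lemma \ref{multi} give
\[
z_s=B^d\cdot d!\prod_{q\in K}\frac{(b_s(q)/B)^{M(s,q)}}{M(s,q)!}\leq|K|\cdot\frac8{9|K|}=\frac89 .
\]
If $K=\{q\}$, then $q\neq s$ by our assumption on $M$, and $z_s=b_s(q)^d\leq\pi(q)^{d/2-1}\leq\sqrt{\pi(q)}$.

If no color has probability more than $3/4$, then $z_s\leq 8/9$ for all $s$, because $\sqrt{3/4}<8/9$. Otherwise let $\pi(t)>3/4$. All other colors have probability less than $1/4$, so $z_t\leq8/9$. Since $z_s\leq 1$ for every $s$, we obtain $\sum_s\pi(s)z_s\leq1-\pi(t)/9<11/12$.
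\end{proof}

\section{Coverings and random $d$-regular graphs}\label{graphs}

We first show that the weights (\ref{weight}) control the probability of a coloring, and then we sum over the colorings.

\subsection{Patterns in the configuration model}

Attach half-edges $(v,1),\dots,(v,d)$ to each $v\in[n]$, and pair the $dn$ half-edges by a uniform random perfect matching. The resulting multigraph is simple with probability tending to $e^{-(d^2-1)/4}>0$, and conditionally on being simple it is distributed as $\mathbb G_n$ \cite{bollconf}. This is the only fact about random graphs that we use.

A \emph{pattern} is an assignment of a star $\sigma_v=(s_v;q_{v,1},\dots,q_{v,d})$ to each $v\in[n]$. It gives the half-edge $(v,i)$ the label $(s_v,q_{v,i})$. A matching \emph{realizes} the pattern if, for all $s$ and $q$, every half-edge labeled $(s,q)$ is paired with one labeled $(q,s)$.

The \emph{type} of a pattern is the matrix $N$ in which $N(s,q)$ counts the half-edges labeled $(s,q)$. A pattern can be realized only if its type is symmetric and has even diagonal entries, and we consider only such types. There are at most $(dn+1)^{|S|^2}$ of them. For a type $N$ put
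\[
p(s,q)=\frac{N(s,q)}{dn},\qquad \pi(s)=\sum_{q}p(s,q),
\]
and choose a stochastic matrix $P$ with $\pi(s)P(s,q)=p(s,q)$. Let $w_N$ be the weight (\ref{weight}) defined by these $\pi$ and $P$.

\begin{lemma}\label{count}
There is a constant $C=C(d,|S|)$ such that, for $n\geq 2$, every pattern $(\sigma_v)_{v\in[n]}$ of type $N$ is realized with probability at most $n^C\prod_v w_N(\sigma_v)$.
\end{lemma}

\begin{proof}
We use the conventions $0^0=(-1)!!=1$. The probability in question is
\[
\frac{1}{(dn-1)!!}\prod_{\{s,q\}:\,s\neq q}N(s,q)!\ \prod_s\big(N(s,s)-1\big)!!\,.
\]
By Stirling's formula, for $0\leq j\leq dn$ we may replace $j!$ by $(j/e)^j$, and for even $j$ we may replace $(j-1)!!$ by $(j/e)^{j/2}$, at the cost of a factor polynomial in $n$. Since $N$ is symmetric and its entries sum to $dn$, the probability is at most
\[
n^C\prod_{(s,q)\in S^2}p(s,q)^{N(s,q)/2}.
\]

Now put $a(s,q)=\pi(s)^{1/d}\,b_s(q)$. Then $w_N(s;q_1,\dots,q_d)=\prod_i a(s,q_i)$, and
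\[
a(s,q)\,a(q,s)=\sqrt{\pi(s)P(s,q)\cdot\pi(q)P(q,s)}=p(s,q).
\]
Using the symmetry of $N$ again, we get
\[
\prod_v w_N(\sigma_v)=\prod_{(s,q)}a(s,q)^{N(s,q)}
=\prod_{(s,q)}\big(a(s,q)a(q,s)\big)^{N(s,q)/2}
=\prod_{(s,q)}p(s,q)^{N(s,q)/2},
\]
which proves the lemma.
\end{proof}

\subsection{The covering error ratio}

\begin{theorem}\label{main}
Let $d\geq3$, and let $M$ be an $S\times S$ matrix of nonnegative integers with row sums $d$ such that $M(s,s)<d$ for all $s\in S$. Then
\[
\mathbb P\Big(c(\mathbb G_n,M)\leq\frac1{24\ln(24|S|)}\Big)
\]
tends to $0$ exponentially fast as $n\to\infty$.
\end{theorem}

\begin{proof}
Put $\lambda=1/(24|S|)$ and $\varepsilon=1/(24\ln(24|S|))$, so that $\lambda^{-\varepsilon}=e^{1/24}$.

Suppose that the matching produces a simple graph, and let $g$ be a coloring of it. Set $s_v=g(v)$, and let $q_{v,i}$ be the color at the other end of the edge containing $(v,i)$. The matching realizes this pattern, and $\sigma_v$ is good exactly when $g$ is a covering at $v$. Hence it suffices to show that the expected number of realized patterns with at most $\varepsilon n$ bad stars is exponentially small.

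Fix a type $N$. A pattern with $j\leq\varepsilon n$ bad stars satisfies $1\leq\lambda^{-\varepsilon n}\lambda^{j}$. We insert this factor in the bound of Lemma \ref{count} and extend the sum to all patterns in $(S^{d+1})^n$, keeping $w_N$ fixed. The sum factorizes over the vertices. By Proposition \ref{star}, the contribution of type $N$ is at most
\[
n^C\lambda^{-\varepsilon n}\Big(\sum_{\sigma\text{ good}}w_N(\sigma)+\lambda\sum_{\sigma\text{ bad}}w_N(\sigma)\Big)^n
\leq n^C e^{n/24}\Big(\frac{11}{12}+\frac1{24}\Big)^n .
\]
Finally, $e^{1/24}(1-\frac1{24})<1$, and there are only polynomially many types.
\end{proof}

We now check that this contains \cite[Theorem 6]{BS}. There $M$ is connected, in the sense that each color can be reached from every other one by a directed path, and $|S|\geq2$ is implicit. The threshold involves a positive number $\delta(M,\varepsilon)$, which is a common lower bound for the probabilities of the $|S|$ colors. In particular $\delta(M,\varepsilon)\leq1/|S|$, and we need nothing else about it.

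\begin{corollary}[Backhausz--Szegedy]\label{original}
Let $d\geq 3$ and $|S|\geq2$, let $M$ be connected, and let $0<\delta(M,\varepsilon)\leq1/|S|$. Put
\[
\varepsilon_0=\inf\bigg\{\varepsilon>0:\ \frac12\big(\delta(M,\varepsilon)^d-\varepsilon\big)\leq\sqrt{\varepsilon\ln|S|\,\frac{d-1}{d-2}}\bigg\}.
\]
Then $\mathbb P(c(\mathbb G_n,M)<\varepsilon)\to0$ for every $0<\varepsilon<\varepsilon_0$.
\end{corollary}

\begin{proof}
Connectedness implies $M(s,s)<d$ for all $s$, so Theorem \ref{main} applies. The number $\varepsilon_1=|S|^{-2d}/(4\ln|S|)$ belongs to the set defining $\varepsilon_0$, because $\frac12|S|^{-d}=\sqrt{\varepsilon_1\ln|S|}$. Since $|S|^{2d}\geq64$ and $24|S|\leq|S|^6$, we have
\[
\varepsilon_0\leq\varepsilon_1\leq\frac1{256\ln|S|}<\frac1{24\ln(24|S|)},
\]
and the claim follows.
\end{proof}

\subsection{Dominating sets and independent sets}

For two colors, Theorem \ref{main} gives $c(\mathbb G_n,M)>1/93$ with probability tending to $1$. We illustrate this with the two matrices considered in \cite{BS},
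\[
M_1=\begin{pmatrix}0&d\\1&d-1\end{pmatrix},\qquad
M_2=\begin{pmatrix}0&d\\d&0\end{pmatrix}.
\]

\begin{proposition}
For every $d\geq3$, the following hold with probability tending to $1$. Every dominating set of $\mathbb G_n$ has more than $\frac{94}{93}\cdot\frac n{d+1}$ vertices, and every independent set has fewer than $\big(\frac12-\frac1{186d}\big)n$ vertices.
\end{proposition}

\begin{proof}
Give a set $A$ the first color and its complement the second. If $A$ is dominating, this coloring is a covering of $M_1$ at each vertex whose closed neighborhood meets $A$ exactly once. By double counting, there are at most $(d+1)|A|-n$ other vertices. If $A$ is independent, the coloring fails to cover $M_2$ only at the endpoints of edges disjoint from $A$, and there are at most $d(n-2|A|)$ of these. With probability tending to $1$, both quantities must exceed $n/93$ for all such sets $A$.
\end{proof}

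\begin{remark}
For $d=3$ the lower bound on the dominating ratio exceeds $0.2526$, compared with $0.2500438$ in \cite{BS}. Arguments designed for a single problem do better: Molloy and Reed \cite{molloyreed} obtain $0.2636$, and the bound of Bollob\'as \cite{bollind} on the independence ratio is also stronger than ours.
\end{remark}

\begin{remark}
The threshold in Theorem \ref{main} depends on $|S|$ only because the bad stars may have total weight as large as $|S|$. We do not know whether it can be replaced by a positive constant depending on $d$ alone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBS} \'A. Backhausz, C. Bordenave and B. Szegedy, Typicality and entropy of processes on infinite trees. arXiv:2102.02653.

\bibitem{BS} \'A. Backhausz and B. Szegedy, On large girth regular graphs and random processes on trees. {\it Random Structures Algorithms} {\bf 53} (2018), 389--416. Statement numbers refer to arXiv:1406.4420.

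\bibitem{eigen} \'A. Backhausz and B. Szegedy, On the almost eigenvectors of random regular graphs. {\it Ann. Probab.} {\bf 47} (2019), 1677--1725.

\bibitem{bollconf} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. {\it European J. Combin.} {\bf 1} (1980), 311--316.

\bibitem{bollind} B. Bollob\'as, The independence ratio of regular graphs. {\it Proc. Amer. Math. Soc.} {\bf 83} (1981), 433--436.

\bibitem{BDGHT} G. Brito, I. Dumitriu, S. Ganguly, C. Hoffman and L. V. Tran, Recovery and rigidity in a regular stochastic block model. arXiv:1507.00930.

\bibitem{CC} M. Chertkov and V. Y. Chernyak, Loop series for discrete statistical models on graphs. {\it J. Stat. Mech.} (2006), P06009.

\bibitem{HHW} Y. He, J. Huang and X. Wang, Bulk universality of random regular graphs. arXiv:2610.08127.

\bibitem{KP} S. Karmakar and M. Podder, Uniqueness of communities in regular stochastic block models. arXiv:2002.05577.

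\bibitem{molloyreed} M. Molloy and B. Reed, The dominating number of a random cubic graph. {\it Random Structures Algorithms} {\bf 7} (1995), 209--221.

\bibitem{valiant} L. G. Valiant, Holographic algorithms. {\it SIAM J. Comput.} {\bf 37} (2008), 1565--1594.

\end{thebibliography}

\end{document}
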